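\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Fr\"olicher groups with and without Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
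We show that a Fr\"olicher group need not have a Lie algebra: the commutator of two
tangent vectors at the identity can fail to be the velocity of a smooth curve.
We then prove that a diffeological group does have a Lie algebra whenever its smooth curves
are detected by fewer than $\fb$ maps to Banach spaces, where $\fb$ is the bounding number,
and that this Lie algebra is its internal tangent space.
This applies to all subgroups of Fr\'echet--Lie groups and of diffeomorphism groups of manifolds.
The counterexamples are defined by $\fb$ real-valued functions, so the bound is optimal.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Fr\"olicher groups and diffeological groups form classes that contain the Lie groups and are
closed under passing to arbitrary subgroups, limits and mapping groups.
The velocities of smooth curves through the identity of such a group $G$ form a vector space $\fg$,
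which acts on smooth functions by left-invariant derivations.
We say that $G$ \dfn{has a Lie algebra} if $\fg$ is closed under the commutator of derivations.
Whether this is always so is the first question in the Lie theory of these groups.

The bracket is the second-order term of a commutator of curves, and substituting $\sqrt t$
for the parameter gives a $C^1$ curve with the right velocity; see~\cite{MM} and~\cite[Section~II.6]{Ne}.
The difficulty is to find a smooth curve.
Laubinger~\cite{La} proved that the tangent space of a Fr\"olicher group is a Lie algebra if the
natural map from it to its own tangent space at $0$ is bijective.
He verified this hypothesis for the additive groups $\R^J$, under a restriction on the cardinality of $J$.
Lie algebras of diffeological groups are studied in~\cite{HM,Le}, and Blohmann's
theory of elastic spaces~\cite{Bl} supplies a bracket under further axioms.
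Work on Fr\"olicher Lie groups, such as~\cite{Ma}, assumes that the bracket exists.
As far as we know, it has remained open whether every Fr\"olicher group has a Lie algebra.

We answer this question in the negative.

\begin{thmintro}[Theorem~\ref{th:counter}]\label{th:1}
There are smoothly contractible Fr\"olicher groups that have no Lie algebra.
Such a group can be chosen two-step nilpotent, or metabelian and generated by two one-parameter subgroups.
Its tangent space admits no bracket at all that is preserved by the differentials of
the smooth homomorphisms to finite-dimensional Lie groups.
\end{thmintro}

The last statement holds both for Fr\"olicher's tangent space and for Hector's internal tangent space $T_e(G)$.
So the Lie functor does not extend to Fr\"olicher groups using either of them.

For the positive result, recall that the \dfn{bounding number} $\fb$ is the least cardinality of a set of sequences
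of natural numbers such that no single sequence eventually dominates each of them. It is uncountable.
We call a diffeological group \dfn{small} if smoothness of a curve at the identity can be tested
by fewer than $\fb$ maps to Banach spaces (Definition~\ref{de:small}).
Fr\'echet--Lie groups and diffeomorphism groups of manifolds are small, and so are all
of their subgroups, closed or not.

\begin{thmintro}[Theorems~\ref{th:lie} and~\ref{th:internal}]\label{th:2}
Every small diffeological group $G$ has a Lie algebra $\fg$, and the natural map $T_e(G) \to \fg$ is an isomorphism.
The Lie algebra of every subgroup of $G$ is a subalgebra of $\fg$.
\end{thmintro}

The proof is a Borel lemma for curves in a group, and it uses neither an exponential map nor regularity.
It produces the bracket directly, and we do not claim that small groups satisfy Laubinger's hypothesis.

The two theorems meet exactly.

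\begin{thmintro}[Theorem~\ref{th:sharp}]\label{th:3}
The least number of real-valued functions that can generate the smooth structure of a Fr\"olicher group
without a Lie algebra is $\fb$.
\end{thmintro}

Thus countably generated Fr\"olicher groups always have Lie algebras, while the same
assertion for $\aleph_1$ generators is independent of ZFC.

\medskip

Section~\ref{s:background} recalls the smooth structures and tangent spaces that we use.
In Section~\ref{s:counter}, we determine the constraint satisfied by velocities in a ring of exponential sums,
and deduce Theorem~\ref{th:1}.
Section~\ref{s:small} introduces small groups, gives examples, and proves the Borel lemma,
followed by Theorems~\ref{th:2} and~\ref{th:3}.

\subsection*{Conventions}
Vector spaces are real. Manifolds are finite-dimensional, Hausdorff and second countable.
Subgroups carry the induced smooth structure, and $e$ denotes the identity element.
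A \dfn{curve} in a group $G$ is a smooth map $c : \R \to G$ with $c(0) = e$.
Curves are multiplied and inverted pointwise.
A smooth function \dfn{vanishes to order $m$} if its derivatives of order less than $m$ are zero at the origin.
It is \dfn{flat} if its Taylor series at the origin is constant.

\section{Background}\label{s:background}

This section fixes definitions and notation.
The general references are~\cite{IZ} for diffeological spaces and~\cite[Section~23]{KM} for Fr\"olicher spaces.

\subsection{Basics}

A \dfn{diffeology} on a set $X$ is a collection of maps from open subsets of Euclidean spaces to $X$,
called \dfn{plots}, that contains the constant maps, is closed under precomposition with smooth maps,
and contains every map that is locally a plot.
A map is \dfn{smooth} if it takes plots to plots.
A subset of $X$ is \dfn{$D$-open} if its preimage under every plot is open.
The plots of a Banach space or of a Lie group are the usual smooth maps.
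A \dfn{diffeological group} is a group with a diffeology for which products and inverses of plots are plots.

A set $\cF$ of real-valued functions on $X$ \dfn{generates} a \dfn{Fr\"olicher structure}.
Its smooth paths are the maps $c : \R \to X$ with $f \circ c$ smooth for all $f \in \cF$, and its
smooth functions are the functions that are smooth along all of these paths.
The maps $p$ from open subsets of Euclidean spaces with $f \circ p$ smooth for all $f \in \cF$ form a diffeology.
By Boman's theorem~\cite{Bo}, this diffeology depends only on the Fr\"olicher structure, and
it has the same smooth maps. A \dfn{Fr\"olicher group} is therefore the same thing as
a diffeological group whose diffeology arises in this way.

\subsection{Taylor series of curves}

Let $G$ be a diffeological group.
Write $\cA$ for the algebra of linear endomorphisms of the sheaf of smooth real-valued functions on $G$
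that commute with left translations.
Since $(Df)(g) = D(f(g\,\cdot))(e)$, an element $D \in \cA$ is determined by the numbers $(Df)(e)$,
where $f$ ranges over germs at $e$.

A curve $c$ defines elements $c^{[k]} \in \cA$ and a formal series $\hat c \in 1 + s\cA[[s]]$ by
\[
  (c^{[k]} f)(g) = \frac{1}{k!} \frac{d^k}{ds^k}\Big|_{s=0} f(g\,c(s)),
  \qquad
  \hat c(s) = \sum_{k \geq 0} c^{[k]} s^k .
\]
The function $c^{[k]} f$ is smooth on the domain of $f$, because $(u,s) \mapsto p(u)c(s)$ is a plot for each plot $p$.
Expanding in one variable at a time, starting from the right, shows that for curves $c_1, \ldots, c_n$,
\begin{equation}\label{eq:taylor}
  f(c_1(s_1) \cdots c_n(s_n))
  \quad\text{has Taylor series}\quad
  \big(\hat c_1(s_1) \cdots \hat c_n(s_n) f\big)(e).
\end{equation}
In particular, $c \mapsto \hat c$ is a group homomorphism.
It is also compatible with reparametrizations fixing $0$.
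We will apply~\eqref{eq:taylor} to maps into Banach spaces as well, by composing with continuous linear functionals.

\subsection{Tangent spaces}\label{ss:tangent}

The \dfn{velocity} of a curve $c$ is $\dot c := c^{[1]}$.
Multiplying and rescaling curves shows that the velocities form a linear subspace $\fg$ of $\cA$.
By~\eqref{eq:taylor},
\begin{equation}\label{eq:comm}
  \hat c\,\hat d\,\hat c^{-1} \hat d^{-1} = 1 + s^2\,[\dot c, \dot d\,] + O(s^3).
\end{equation}

\begin{de}
The group $G$ \dfn{has a Lie algebra} if $[\fg, \fg] \subseteq \fg$ in $\cA$.
\end{de}

For a Fr\'echet--Lie group, $\fg$ is the usual Lie algebra.
A smooth homomorphism $\rho$ induces a linear map $\rho_*$ on velocities, characterized by
$x(f \circ \rho) = ((\rho_* x) f) \circ \rho$.
This formula shows that $\rho_*$ preserves every commutator that lies in $\fg$.

\dfn{Fr\"olicher's tangent space} $T_e^F(G)$, which is the one used in~\cite{La}, consists of curves modulo
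equality of first derivatives against all \emph{globally defined} smooth functions.
Thus it is the image of $\fg$ in the endomorphisms of $C^\infty(G,\R)$.
If $\fg$ is closed under commutators, then so is $T^F_e(G)$.
Our counterexamples are detected by global functions, so Theorems~\ref{th:1} and~\ref{th:3} hold under either convention.

The \dfn{internal tangent space} $T_e(G)$ of~\cite{He} is the colimit of the vector spaces $T_0(V)$ over the
category of pointed plots $p : (V,0) \to (G,e)$.
Sending the class of $v \in T_0(V)$ to the velocity of $s \mapsto p(sv)$ gives a linear surjection $T_e(G) \to \fg$.
We need the following result of Christensen and Wu.

\begin{prop}[{\cite[Propositions~4.10 and~4.11]{CW}}]\label{pr:rep}
For a diffeological group $G$, every element of $T_e(G)$ has the form $c_*(\frac{d}{ds})$ for a curve $c$.
\end{prop}

\section{Groups without Lie algebras}\label{s:counter}

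Our examples are matrix groups over the group ring $\Z[\R]$.
We realize this ring inside $\R[[z]]$ as
\[
  R := \Big\{ \sum_{i=1}^k n_i\, e^{a_i z} \;\Big|\; k \in \N,\ n_i \in \Z,\ a_i \in \R \Big\}.
\]
Let $R_k$ be the set of such sums with $k$ terms, $n_i \in \{-1,0,1\}$ and $|a_i| \leq k$.
The sets $R_k$ increase, their union is $R$, and each is compact in the topology of coefficientwise convergence.

Declare a map into $R$ to be a plot if each of its coefficients is smooth and it locally takes values in some $R_k$.
Sums, differences and products of plots are plots, and $a \mapsto e^{az}$ is a plot.

\begin{lem}\label{le:frolicher}
This diffeology comes from a Fr\"olicher structure generated by $\fb$ functions.
\end{lem}

\begin{proof}
Let $\pi_n : \R[[z]] \to \R^n$ record the first $n$ coefficients.
Choose smooth functions $\psi_{k,n} : \R^n \to [0,\infty)$ with zero set $\pi_n(R_k)$.
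For a sequence $b$ of natural numbers, define
\[
  F_b(\mu) = \sum_{k \geq 1} b(k) \sum_{n=1}^{b(k)} \psi_{k,n}(\pi_n \mu), \qquad \mu \in R.
\]
On $R_l$, only the terms with $k < l$ can be non-zero.
So $F_b$ is well defined and smooth along plots.
Fix an unbounded set $\mathcal B$ of sequences with $|\mathcal B| = \fb$.
As generators we take the coefficient functions and the $F_b$ with $b \in \mathcal B$.

Suppose that all generators are smooth along a map $p$, but that $p$ is not a plot.
Then there is a convergent sequence $u_k$ in the domain of $p$ with $p(u_k) \notin R_k$.
As $R_k$ is closed, there is an $n_k$ with $\eta_k := \psi_{k,n_k}(\pi_{n_k} p(u_k)) > 0$.
Since $\mathcal B$ is unbounded, some $b \in \mathcal B$ satisfies $b(k) \geq \max(n_k, k/\eta_k)$ for infinitely many $k$.
For these $k$ we have $F_b(p(u_k)) \geq k$, which contradicts the continuity of $F_b \circ p$.
\end{proof}

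The exponents in a smooth path of exponential sums can collide and cancel.
The next lemma says that they still move smoothly at the level of Taylor series.
It adapts to rational functions the classical argument behind Rellich's theorem on the
roots of real-rooted polynomials; compare~\cite{AKLM}.

\begin{lem}\label{le:velocity}
Let $p : \R \to R$ be smooth, with $p(0) = 0$.
Then the coefficientwise derivative $p'(0)$ lies in the real span of the series $z e^{az}$, $a \in \R$.
In particular, $p'(0)$ is not a non-zero multiple of $z^2$.
\end{lem}

\begin{proof}
Write $p(t) = \sum_j m_j(t) z^j/j!$.
The function $m_0$ is continuous and integer-valued, so it is zero.
Hence there is a $k$ such that, for $t$ near $0$,
\[
  m_j(t) = \sum_{i=1}^k \big( a_i(t)^j - b_i(t)^j \big) \quad\text{for all } j,
\]
with real numbers $a_i(t), b_i(t) \in [-k,k]$. We assume nothing about how these depend on $t$.
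Let $\hat m_j \in \R[[t]]$ be the Taylor series of $m_j$, let $K = \R((t))$, and put
\[
  F(u) = \exp\Big( -\sum_{j \geq 1} \hat m_j\, \frac{u^j}{j} \Big) \in K[[u]].
\]

Fix a sign $\eta = \pm 1$.
In a non-principal ultrapower of $\R$, let $\tau$ be the class of the sequence $(\eta/n)_n$.
The elements $x$ with $|x| \leq |\tau|^N$ for all $N$ form a convex prime ideal in the ring of finite elements.
The quotient is an ordered domain, and we write $L$ for its fraction field.
For a smooth function $g$, the class of $(g(\eta/n))_n$ in $L$ is zero exactly when the Taylor series of $g$ is zero.
Since every formal power series is a Taylor series, we obtain an embedding $K \subseteq L$, under which $\eta t > 0$.

Let $\alpha_i, \beta_i \in L$ be the classes of $(a_i(\eta/n))_n$ and $(b_i(\eta/n))_n$.
Then $\hat m_j = \sum_i (\alpha_i^j - \beta_i^j)$, and so
\begin{equation}\label{eq:rational}
  F(u) = \prod_{i=1}^k \frac{1 - \alpha_i u}{1 - \beta_i u} \quad\text{in } L[[u]].
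\end{equation}
The existence of a non-zero polynomial $Q$ of degree at most $k$, with $QF$ a polynomial of degree at most $k$,
is a system of linear equations over $K$. It is solvable over $L$, hence over $K$.
So $F = P/Q$ for unique coprime $P, Q \in K[u]$ with $P(0) = Q(0) = 1$.
By~\eqref{eq:rational}, $P$ divides $\prod_i (1 - \alpha_i u)$ and $Q$ divides $\prod_i (1 - \beta_i u)$.
Thus $PQ$ splits over $L$.

This holds for both signs $\eta$.
Therefore the splitting field $K'$ of $PQ$ over $K$ has an ordering with $t > 0$ and an ordering with $t < 0$.
We claim that $K' = K$.
The residue field of $K'$ is $\R$, since otherwise Hensel's lemma would give a square root of $-1$.
So $K'/K$ is totally ramified, and $K' = K(\pi)$ with $\pi^d = \pm t$, where $d = [K':K]$.
Since $K'/K$ is Galois, $K'$ contains the $d$th roots of unity, which forces $d \leq 2$.
If $d = 2$, then $t$ or $-t$ is a square, and one of the two orderings cannot exist. This proves the claim.

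It follows that $F$ is a finite product of factors $(1 - \xi_l u)^{\nu_l}$ with $\xi_l \in K$ and $\nu_l = \pm 1$.
Each $\xi_l$ is one of the $\alpha_i$ or $\beta_i$, so it is bounded by $k$ and lies in $\R[[t]]$.
Taking logarithms gives $\hat m_j = \sum_l \nu_l\, \xi_l^j$ for $j \geq 1$.
Differentiating at $t = 0$, we get
\[
  p'(0) = \sum_l \nu_l\, \xi_l'(0)\, z\, e^{\xi_l(0) z}.
\]
The last assertion holds because $z$ is not a linear combination of the series $e^{az}$.
\end{proof}

Let $I \subseteq R$ be the ideal of series with zero constant term, and define
\[
  W = \left\{ \begin{pmatrix} e^{az} & \mu \\ 0 & 1 \end{pmatrix} \;\middle|\; a \in \R,\ \mu \in I \right\},
  \qquad
  N = \left\{ \begin{pmatrix} 1 & \lambda & \nu \\ 0 & 1 & \mu \\ 0 & 0 & 1 \end{pmatrix} \;\middle|\; \lambda, \mu, \nu \in I \right\}.
\]
We give these groups the diffeologies of $\R \times I$ and $I^3$.
The group $W$ is the identity component of the wreath product $\Z \wr \R$.

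\begin{thm}\label{th:counter}
The groups $W$ and $N$ are smoothly contractible Fr\"olicher groups, each generated as a Fr\"olicher space by $\fb$ functions.
The group $N$ is two-step nilpotent, and $W$ is metabelian and generated by two one-parameter subgroups.
Neither has a Lie algebra.

Moreover, for $G = W$ or $N$, there is no binary operation on $\fg$, on $T_e^F(G)$ or on $T_e(G)$ that is carried to
the Lie bracket by the differential of every smooth homomorphism from $G$ to a finite-dimensional Lie group.
\end{thm}

\begin{proof}
The group operations take plots to plots, so Lemma~\ref{le:frolicher} shows that these are Fr\"olicher groups with $\fb$ generators.
The substitutions $z \mapsto rz$, for $r \in \R$, form a smooth family of endomorphisms which is the identity at $r = 1$
and is trivial at $r = 0$.
Nilpotence of $N$ and solvability of $W$ in two steps are clear from the matrices.

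Write $E_{ij}$ for the matrix units. In $W$, consider the one-parameter subgroups
\[
  A(s) = \begin{pmatrix} e^{sz} & 0 \\ 0 & 1 \end{pmatrix},
  \qquad
  B(s) = \begin{pmatrix} e^{sz} & 1 - e^{sz} \\ 0 & 1 \end{pmatrix}.
\]
They generate $W$, since $A(s)B(-s) = 1 + (e^{sz} - 1)E_{12}$ and the series $e^{sz} - 1$ generate $I$ additively.
Their matrix derivatives satisfy $[A'(0), B'(0)] = -z^2 E_{12}$.
In $N$, we use instead the curves $A(s) = 1 + (e^{sz} - 1)E_{12}$ and $B(s) = 1 + (e^{sz} - 1)E_{23}$,
for which $[A'(0), B'(0)] = z^2 E_{13}$.
In both cases, Lemma~\ref{le:velocity}, applied to the upper right entry, shows that no curve $h$ satisfies
\begin{equation}\label{eq:impossible}
  h'(0) = [A'(0), B'(0)].
\end{equation}

Reduction modulo $z^n$ is a smooth homomorphism $\rho_n$ from $G$ to a general linear group over $\R[z]/(z^n)$,
which is a finite-dimensional Lie group.
Suppose that an operation as in the statement exists, and apply it to the classes of $A$ and $B$.
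The result is represented by a curve $h$; for $T_e(G)$, this uses Proposition~\ref{pr:rep}.
Applying the differential of $\rho_n$ shows that~\eqref{eq:impossible} holds modulo $z^n$ for every $n$, a contradiction.

The coefficients of the matrix entries are global smooth functions on $G$.
So if $\fg$ or $T^F_e(G)$ were closed under commutators, the commutator would be preserved by each $\rho_n$,
and the same contradiction would follow.
\end{proof}

\begin{rem}
The proof applies to any diffeological group with a smooth homomorphism to $W$ along which $A$ and $B$ lift to curves.
For example, the coproduct of two copies of $\R$, whether formed in diffeological groups or in Fr\"olicher groups, has no Lie algebra.
\end{rem}

\section{Small diffeological groups}\label{s:small}

We now turn to the groups for which the bracket exists.
The main step is to show that the Taylor series of curves in such a group are closed under formal limits.

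\begin{de}\label{de:small}
A \dfn{test family} for a diffeological group $G$ consists of a $D$-open neighbourhood $U$ of $e$ and a non-empty
set $\Phi$ of smooth maps from $U$ to Banach spaces, with the following property.
If a function $c : (-\delta,\delta) \to U$ has $c(0) = e$, is smooth away from $0$, and has
$\phi \circ c$ smooth for all $\phi \in \Phi$, then $c$ is smooth.
The group $G$ is \dfn{small} if it has a test family with $|\Phi| < \fb$.
\end{de}

\begin{ex}\label{ex:small}\
\begin{enumerate}
\item A Fr\"olicher group generated by fewer than $\fb$ functions is small. Take $U = G$ and use the generators.
\item A Lie group modelled on a Fr\'echet space is small.
Embed the model space as a closed subspace of a countable product of Banach spaces, and use the components of a chart at $e$.
\item For a manifold $M$, the group $\Diff(M)$ is small. Its plots are the maps $p$ with $(u,x) \mapsto p(u)(x)$ smooth.
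Embed $M$ in some $\R^n$, cover it by the interiors of countably many closed coordinate balls $B_i$, and use
the restriction maps to the Banach spaces $C^k(B_i, \R^n)$.
\item Every subgroup of a small group is small, by restriction of a test family.
\end{enumerate}
\end{ex}

We use the following facts about a function $S$ with values in a Banach space.
First, suppose that $S$ is smooth away from $0$, that $S(0) = 0$, and that $S, S', \ldots, S^{(m)}$ tend to $0$ at $0$.
Then $S$ is $C^m$, with zero Taylor polynomial of degree $m$.
Second, suppose that $S$ is smooth and vanishes to order $r(m+1)$. Then
\begin{equation}\label{eq:root}
  \frac{d^i}{dt^i}\, S(\pm|t|^{1/r}) = O(|t|^{m+1-i}) \qquad (t \neq 0,\ i \leq m).
\end{equation}
Indeed, for $l \geq 1$ the operator $(r s^{r-1})^{-1} \frac{d}{ds}$ takes smooth multiples of $s^{rl}$ to smooth multiples of $s^{r(l-1)}$.

\begin{lem}\label{le:flat}
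Let $\Phi$ be a test family and let $q$ be a curve with $\phi \circ q$ flat for all $\phi \in \Phi$.
Then for each odd $r$ there is a curve $q_r$ with $q(s) = q_r(s^r)$. In particular, $\hat q = 1$.
\end{lem}

\begin{proof}
Put $q_r(t) = q(t^{1/r})$. This is smooth away from $0$ and lies in $U$ near $0$.
By~\eqref{eq:root}, each $\phi \circ q_r$ is smooth, so $q_r$ is a curve.
Hence $\hat q \equiv 1 \pmod{s^r}$ for all odd $r$.
\end{proof}

The next result is the Borel lemma for small groups.
Since curves cannot be multiplied by cut-off functions, we cut off their parameters.
The other difference from the classical proof is that the result must have the right Taylor series
against every smooth function, and not only against the test family.

\begin{prop}\label{pr:borel}
Let $G$ be small, and let $h_1, h_2, \ldots$ be curves with $\hat h_{k+1} \equiv \hat h_k \pmod{s^{k+1}}$.
Then there is a curve $\gamma$ with $\hat\gamma \equiv \hat h_k \pmod{s^{k+1}}$ for all $k$.
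\end{prop}

\begin{proof}
Put $d_k = h_k^{-1} h_{k+1}$, so that $\hat d_k \equiv 1 \pmod{s^{k+1}}$. For $j \leq k$, define plots
\[
  P_k(a,b) = h_k(a)\, d_k(b), \qquad Q_{jk}(a,b,b') = P_j(a,b')^{-1} P_k(a,b).
\]

\emph{Step 1: gluing.}
Fix a smooth function $\chi : \R \to [0,1]$ that is $1$ on $[-\frac12, \frac12]$ and $0$ outside $(-1,1)$.
Call a sequence $\eps = (\eps_k)$ of positive numbers \emph{admissible} if $\eps_{k+1} \leq \eps_k/2$ for all $k$.
Given such a sequence, put $\sigma_k(s) = s\,\chi(s/\eps_k)$ and
\[
  \gamma_\eps(s) = h_1(s)\, d_1(\sigma_1(s))\, d_2(\sigma_2(s)) \cdots .
\]
All factors equal $e$ at $s = 0$. Elsewhere the product is locally finite, so $\gamma_\eps$ is smooth away from $0$.
The product telescopes, giving
\begin{equation}\label{eq:block}
  \gamma_\eps(s) = P_k(s, \sigma_k(s)) \qquad\text{for } \eps_{k+1} < |s| \leq \eps_k .
\end{equation}
By scaling, $|\sigma_k(s)| \leq |s|$ and $|\sigma_k^{(i)}(s)| \leq c_i |s|^{1-i}$ for $s \neq 0$, where $c_i$ depends only on $i$ and $\chi$.

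\emph{Step 2: an estimate.}
Let $F$ be a smooth map from $[-\delta,\delta]^n$ to a Banach space, with $n \leq 3$.
Suppose that $F$ vanishes to order $m+1$ and that its partial derivatives of order $m+1$ are bounded by $2/\delta$.
Let $\tau : \R \to \R^n$ have components of the form $s$ or $s\,\chi(s/a)$, with $a > 0$. Then
\begin{equation}\label{eq:estimate}
  \|(F \circ \tau)^{(i)}(s)\| \leq C_m\, |s|^{m-i} \qquad (0 < |s| \leq \delta,\ i \leq m),
\end{equation}
where $C_m$ depends only on $m$ and $\chi$.
To see this, note that for $|\alpha| \leq m$ Taylor's theorem bounds $\|\partial^\alpha F(\tau(s))\|$ by a constant times
$\delta^{-1}|s|^{m+1-|\alpha|} \leq |s|^{m-|\alpha|}$.
In the chain rule for $(F \circ \tau)^{(i)}$, this factor is multiplied by $|\alpha|$ derivatives of components of $\tau$, of total order $i$.
Their product is bounded by a constant times $|s|^{|\alpha|-i}$.

\emph{Step 3: one function at a time.}
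Let $\phi$ be a smooth map from a $D$-open neighbourhood $V$ of $e$ to a Banach space.
For each $k$, choose $\delta_k(\phi) > 0$ so small that, for all $j \leq k$, the plots $h_j$, $P_j$ and $Q_{jk}$ map the closed cubes of
radius $\delta_k(\phi)$ into $V$, and their composites with $\phi$ have all partial derivatives of order at most $k+1$
bounded by $1/\delta_k(\phi)$ on these cubes.
Say that an admissible $\eps$ is \emph{adapted to $\phi$} if $\eps_k \leq \delta_k(\phi)$ for all large $k$.
We claim that in this case:
\begin{enumerate}
\item[(a)] $\phi \circ \gamma_\eps$ is defined and smooth near $0$, and its Taylor series is the formal limit of those of the $\phi \circ h_m$.
\item[(b)] If $\eps'$ is admissible and $\eps'_k \leq \eps_k$ for all $k$, then $\phi \circ (\gamma_{\eps'}^{-1} \gamma_\eps)$ is defined near $0$, smooth and flat.
\end{enumerate}

For (a), fix $m$.
When $k \geq m$, the function $\phi(P_k(a,b)) - \phi(h_m(a))$ vanishes to order $m+1$, by~\eqref{eq:taylor}.
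By~\eqref{eq:block} and~\eqref{eq:estimate}, the $i$th derivative of $\phi \circ \gamma_\eps - \phi \circ h_m$
is bounded by $C_m |s|^{m-i}$ for all small $s \neq 0$ and $i \leq m$.
So this difference is $C^{m-1}$, with zero Taylor polynomial of degree $m-1$. As $m$ is arbitrary, (a) follows.

For (b), let $s \neq 0$ be small, and define $j$ and $k$ by $\eps'_{j+1} < |s| \leq \eps'_j$ and $\eps_{k+1} < |s| \leq \eps_k$.
Then $j \leq k$, and $j \to \infty$ as $s \to 0$.
On the intervals defined by these inequalities,
\[
  \gamma_{\eps'}(s)^{-1} \gamma_\eps(s) = Q_{jk}\big(s,\ s\,\chi(s/\eps_k),\ s\,\chi(s/\eps'_j)\big).
\]
By~\eqref{eq:taylor}, $\phi \circ Q_{jk} - \phi(e)$ vanishes to order $j+1$.
So for each fixed $m$, the estimate~\eqref{eq:estimate} with $\delta = \delta_k(\phi)$ applies for all small $s \neq 0$. This proves (b).

\emph{Step 4: all functions at once.}
Let $\Phi$ be a test family with $|\Phi| < \fb$.
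The sequences $(\lceil 1/\delta_k(\phi) \rceil)_k$, for $\phi \in \Phi$, are eventually dominated by a single sequence.
Hence some admissible $\eps$ is adapted to every $\phi \in \Phi$.
By (a), $\gamma := \gamma_\eps$ is a curve.

Now let $f$ be any germ at $e$ of a smooth real-valued function.
Choose an admissible $\eps' \leq \eps$ that is adapted to $f$.
It is also adapted to every $\phi \in \Phi$, so $\gamma_{\eps'}$ is a curve.
By (b) and Lemma~\ref{le:flat}, the curve $\gamma_{\eps'}^{-1} \gamma$ has Taylor series $1$, so $\hat\gamma = \hat\gamma_{\eps'}$.
By (a), the Taylor series of $f \circ \gamma_{\eps'}$, and therefore that of $f \circ \gamma$, is the limit of those of the $f \circ h_m$.
Since $f$ is arbitrary, $\hat\gamma$ is the formal limit of the $\hat h_m$.
\end{proof}

The following two lemmas hold in every diffeological group.
The first is a form of the composition method of Suzuki~\cite{Su} and Yoshida~\cite{Yo} for raising the order of a product formula;
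see~\cite{ChWi} for its use with commutators.

\begin{lem}\label{le:extrapolate}
Let $c$ be a curve with $\hat c = 1 + s^r x + O(s^{r+1})$, where $r \geq 1$ and $x \in \cA$.
For each $k \geq 1$ there is a curve $h_k$ with $\hat h_k \equiv \exp(s^r x) \pmod{s^{k+1}}$.
\end{lem}

\begin{proof}
For $k \leq r$, take $h_k = c$.
Let $k > r$, and write $\hat h_{k-1} = \exp(s^r x) + s^k y + O(s^{k+1})$.
Define $\lambda, \mu > 0$ by $\lambda^r(2 - 2^{r/k}) = 1$ and $\mu = 2^{1/k}\lambda$, and put
$h_k(s) = h_{k-1}(\lambda s)^2\, h_{k-1}(\mu s)^{-1}$. Then
\[
  \hat h_k = \exp\big((2\lambda^r - \mu^r)\, s^r x\big) + (2\lambda^k - \mu^k)\, s^k y + O(s^{k+1}),
\]
and we have arranged that $2\lambda^r - \mu^r = 1$ and $2\lambda^k - \mu^k = 0$.
\end{proof}

\begin{lem}\label{le:root}
Let $\gamma$ be a curve with $\hat\gamma \equiv \exp(s^r x) \pmod{s^{r(m+1)}}$, and define
\[
  \theta(t) = \begin{cases} \gamma(t^{1/r}), & t \geq 0, \\ \gamma(|t|^{1/r})^{-1}, & t \leq 0. \end{cases}
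\]
Then $\phi \circ \theta$ is $C^m$ near $0$ for every smooth map $\phi$ from a $D$-open neighbourhood of $e$ to a Banach space.
For real-valued $\phi$, its Taylor polynomial is $\sum_{n \leq m} (x^n\phi)(e)\, t^n/n!$.
\end{lem}

\begin{proof}
The series of $\gamma^{-1}$ is $\exp(-s^r x)$ modulo $s^{r(m+1)}$.
So there are vectors $a_n$ such that
\[
  \phi(\gamma(s)) - \sum_{n \leq m} a_n s^{rn}
  \qquad\text{and}\qquad
  \phi(\gamma(s)^{-1}) - \sum_{n \leq m} (-1)^n a_n s^{rn}
\]
both vanish to order $r(m+1)$. In the real-valued case, $a_n = (x^n\phi)(e)/n!$.
By~\eqref{eq:root}, the derivatives of order at most $m$ of $\phi(\theta(t)) - \sum_{n \leq m} a_n t^n$ tend to $0$ from both sides.
\end{proof}

\begin{rem}
Combining~\eqref{eq:comm} with these two lemmas shows that, in any diffeological group and for any finite $m \geq 1$,
the commutator of two velocities is the velocity of a path along which all smooth functions are $C^m$.
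So the failure in Theorem~\ref{th:counter} occurs only at infinite order.
\end{rem}

\begin{prop}\label{pr:leading}
Let $G$ be small, and let $c$ be a curve with $\hat c = 1 + s^r x + O(s^{r+1})$.
Then there is a curve $\theta_x$ with $\hat\theta_x = \exp(sx)$. In particular, $x \in \fg$.
\end{prop}

\begin{proof}
Lemma~\ref{le:extrapolate} and Proposition~\ref{pr:borel} give a curve $\gamma$ with $\hat\gamma = \exp(s^r x)$.
Define $\theta_x$ from $\gamma$ as in Lemma~\ref{le:root}.
It is smooth away from $0$, and near $0$ it lies in the domain of the test family.
That lemma applies for every $m$, so all test maps are smooth along $\theta_x$.
Hence $\theta_x$ is a curve, and the same lemma gives its Taylor series.
\end{proof}

\begin{thm}\label{th:lie}
Every small diffeological group $G$ has a Lie algebra $\fg$.
If $H$ is any subgroup of $G$, then $H$ has a Lie algebra $\fh$, and the
inclusion $\iota : H \to G$ induces an injective homomorphism $\fh \to \fg$.
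\end{thm}

\begin{proof}
The first statement follows from~\eqref{eq:comm} and Proposition~\ref{pr:leading} with $r = 2$.
The subgroup $H$ is small, so it remains to prove injectivity.
Suppose that $x \in \fh$ and $\iota_* x = 0$, and let $\theta_x$ be a curve in $H$ with series $\exp(sx)$.
The operator $x$ kills the restriction to $H$ of every smooth function on a $D$-open subset of $G$.
So $\phi \circ \theta_x$ is flat for each $\phi$ in a test family for $G$.
These maps restrict to a test family for $H$.
By Lemma~\ref{le:flat}, $\exp(sx) = 1$, and so $x = 0$.
\end{proof}

In particular, for an arbitrary subgroup $H$ of a Fr\'echet--Lie group, the derivatives at $0$ of the
smooth curves in $H$ form a Lie subalgebra of the ambient Lie algebra.

Next we show that the bracket lives on the internal tangent space as well.

\begin{thm}\label{th:internal}
If $G$ is small, then the natural map $T_e(G) \to \fg$ is an isomorphism.
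\end{thm}

\begin{proof}
By Proposition~\ref{pr:rep}, we must show that a curve $c$ with $\dot c = 0$ represents $0$ in $T_e(G)$.
We first construct curves $a_n$ and $b_n$ with
\[
  \hat c(s) \equiv \hat a_n(s^2)\, \hat b_n(s^2 + s^3) \pmod{s^{2n}}.
\]
For $n = 1$, take constant curves.
Given $a_n$ and $b_n$, write the series of the curve $q(s) = \big(a_n(s^2)\, b_n(s^2+s^3)\big)^{-1} c(s)$ as
\[
  \hat q = 1 + s^{2n} y + s^{2n+1} y' + O(s^{2n+2}).
\]
By Proposition~\ref{pr:leading}, $y \in \fg$.
Applying that proposition again to $\theta_y(s^{2n})^{-1} q(s)$ shows that $y' \in \fg$.
Since $(s^2+s^3)^n = s^{2n} + n s^{2n+1} + O(s^{2n+2})$, the curves
\[
  a_{n+1}(t) = a_n(t)\, \theta_{y - y'/n}(t^n), \qquad b_{n+1}(t) = b_n(t)\, \theta_{y'/n}(t^n)
\]
satisfy the required congruence modulo $s^{2n+2}$.

The series of $a_{n+1}$ and $b_{n+1}$ agree with those of $a_n$ and $b_n$ modulo $t^n$.
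So Proposition~\ref{pr:borel}, after a shift of index, gives curves $a$ and $b$ with $\hat c(s) = \hat a(s^2)\, \hat b(s^2+s^3)$.
The curve $\big(a(s^2)\, b(s^2+s^3)\big)^{-1} c(s)$ then has series $1$.
By Lemma~\ref{le:flat}, it equals $d(s^3)$ for some curve $d$. Thus
\[
  c(s) = a(s^2)\, b(s^2+s^3)\, d(s^3).
\]
So $c$ factors through the pointed plot $(u,v,w) \mapsto a(u)\,b(v)\,d(w)$ by a map $\R \to \R^3$ whose derivative at $0$ is zero.
Therefore $c_*(\frac{d}{ds}) = 0$.
\end{proof}

\begin{rem}
For a subgroup $H$ of a diffeological group $G$, the sequence $T_e(H) \to T_e(G) \to T_{eH}(G/H) \to 0$ is exact
by~\cite[Corollary~3.4]{CW}.
Theorems~\ref{th:lie} and~\ref{th:internal} show that its first map is injective when $G$ is small.
\end{rem}

In~\cite{La}, the space $T^F_e(G)$ carries the Fr\"olicher structure generated by the functions
$x \mapsto (xf)(e)$, for $f \in C^\infty(G,\R)$.
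Smoothness of the bracket for this structure requires no further hypothesis.

\begin{prop}
If a Fr\"olicher group $G$ has a Lie algebra, then the bracket on $T^F_e(G)$ is smooth.
\end{prop}

\begin{proof}
Give $E = C^\infty(G,\R)$ the initial topology for the maps $E \to C^\infty(\R,\R)$ induced by smooth paths in $G$.
Then $E$ is a complete locally convex space, and its smooth paths are the smooth functions on $\R \times G$.
Each $x \in T^F_e(G)$ gives a continuous functional $f \mapsto (xf)(e)$ on $E$.

The uniform boundedness principle~\cite[5.18]{KM} says that a path of bounded functionals on such a space is smooth
as soon as its value on each vector is smooth.
So if $x(s)$ and $y(s)$ are smooth paths in $T^F_e(G)$, then $(x(s)f)(e)$ and $(y(s)f)(e)$ are jointly smooth in $(s,f)$.
For fixed $f$, the map $g \mapsto f(g\,\cdot)$ from $G$ to $E$ is smooth.
Hence $(y(s)f)(g)$ is smooth in $(s,g)$, which means that $y(s)f$ is a smooth path in $E$.
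It follows that $(x(s)y(s)f)(e)$ is smooth in $s$. The same holds with $x$ and $y$ interchanged.
\end{proof}

We finish by comparing the positive and negative results.

\begin{thm}\label{th:sharp}
Let $\kappa$ be a cardinal.
Every Fr\"olicher group whose smooth structure is generated by at most $\kappa$ real-valued functions has a Lie algebra
if and only if $\kappa < \fb$.
For $\kappa = \aleph_1$, this assertion is independent of ZFC, provided that ZFC is consistent.
\end{thm}

\begin{proof}
If $\kappa < \fb$, apply Example~\ref{ex:small}(1) and Theorem~\ref{th:lie}.
If $\kappa \geq \fb$, the groups of Theorem~\ref{th:counter} are counterexamples.
The continuum hypothesis implies $\fb = \aleph_1$, while Martin's axiom together with $2^{\aleph_0} > \aleph_1$
implies $\fb > \aleph_1$; see~\cite{Bla}.
\end{proof}

\end{document}
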